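\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SAW}{\mathsf{SAW}}
\newcommand{\psaw}[1]{\mathbb{P}_{\SAW_{#1}}}

\begin{document}

\title[A short proof of quantitative sub-ballisticity]{A short proof of quantitative sub-ballisticity of self-avoiding walk on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an $n$-step self-avoiding walk on $\Z^d$, $d\geq2$, travels a distance $vn$ with probability at most $e^{-n/T}$ once $n\geq T$, where $\log T$ is polynomial in $1/v$. This implies the recent theorem of Arik\"ok, Panagiotis, Pischke and Powell, in which $T$ is a tower of exponentials, and lowers their bound on the displacement from $n/\exp(c\log^*n)$ to $O(n/(\log n)^c)$. The proof combines a reflection argument with a convexity estimate. It needs no renewal theory, and relies only on the classical Hammersley--Welsh bound.
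\end{abstract}

\maketitle

\section{Introduction}

A nearest-neighbour path in $\Z^d$ is a \emph{self-avoiding walk} if its vertices are distinct; the book \cite{MS} is a general reference. This article concerns how far a uniformly chosen walk of length $n$ strays from its starting point. Its purpose is to give an elementary proof, with a better rate, of the quantitative sub-ballisticity theorem of Arik\"ok, Panagiotis, Pischke and Powell \cite{APPP}.

\subsection{Background: Displacement of self-avoiding walks}

For $d\geq5$, Hara and Slade \cite{HS} showed that the walk is diffusive. In lower dimensions, even the fact that the displacement is $o(n)$ was open until the work of Duminil-Copin and Hammond \cite{DCH}, whose argument is by contradiction and yields no rate. Their theorem has since served as an input to bounds on the number of walks, by Hutchcroft \cite{Hut} in all dimensions and by Lu \cite{Lu} on the square lattice. More is known on the hexagonal lattice. There, Krachun and Panagiotis \cite{KP} used the parafermionic observable to obtain the bound $O(n/\log n)$, and the exponent $3/4$ is announced in the preprint \cite{OAI}.

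\subsection{Main results}

Throughout, $d\geq2$ is fixed, $\norm{\cdot}$ is the Euclidean norm, and $\psaw{n}$ is the uniform measure on the set $\SAW_n$ of $n$-step self-avoiding walks from the origin of $\Z^d$. The only quantitative form of sub-ballisticity that we know of for general $d$ is the following, in which $C_{HW}$ is the constant of Proposition~\ref{prop:HW}.

\begin{theorem}[Theorem 1.2 of \cite{APPP}]\label{thm:old}
There is a function $T(v)=\exp^{\circ\,O(\log(1/v))}(1)$ such that
\begin{equation}\label{eq:main}
\psaw{n}\Big(\max_{0\leq k\leq n}\norm{\gamma_k}\geq vn\Big)\leq e^{-n/T(v)}
\end{equation}
whenever $v>0$ and $n\geq 4C_{HW}^2T(v)^2+2T(v)\log(1+2d)$.
\end{theorem}

Our argument replaces the tower by a single exponential.

\begin{theorem}[Main result]\label{thm:main}
There is an explicit constant $C=C(d)$ such that \eqref{eq:main} holds with
\[
T(v)=\exp\big(Cv^{-2100}\big)
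\]
for all $v>0$ and all $n\geq T(v)$.
\end{theorem}

This contains Theorem~\ref{thm:old}: our $T(v)$ is below a tower of height $O(\log(1/v))$ as $v\to0$, and the threshold on $n$ in Theorem~\ref{thm:old} exceeds $T(v)$. We have not tried to optimise the exponent.

\begin{corollary}\label{cor:disp}
There is $C'=C'(d)$ such that for all $n\geq2$,
\[
\psaw{n}\Big(\max_{0\leq k\leq n}\norm{\gamma_k}\geq \frac{C'n}{(\log n)^{1/2100}}\Big)\leq e^{-n^{2/3}}.
\]
\end{corollary}

In \cite{APPP} the displacement is bounded by $n/\exp(c\log^*n)$. A saving of a power of $\log n$ is obtained there only under an unproved hypothesis of polynomial decay for bridges.

A principal ingredient of \cite{APPP} is that the Ces\`aro mean of $b_k\mu_c^{-k}$ over $k\leq n$ is $O(1/\log\log n)$, where $b_k$ counts the bridges of length $k$ and $\mu_c$ is the connective constant. We do not need such an estimate, and a stronger one follows from our main result.

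\begin{corollary}\label{cor:bridges}
There is $C''=C''(d)$ such that for all $n\geq2$,
\[
\frac1n\sum_{k=1}^n b_k\mu_c^{-k}\leq \frac{C''}{(\log n)^{1/2100}}.
\]
\end{corollary}

\subsection{Overview of the proof}

We compare two scales, $L$ and $N=L^{30}$. Roughly speaking, an $N$-step walk is \emph{straight} if, seen from at least half of its vertices, it makes progress in two fixed perpendicular directions over every time span of length $L^2$ or more. Section~\ref{sec:straight} has the exact definition. The main estimate says that such walks are rare.

\begin{theorem}\label{thm:straight}
Let $L\geq2000$ be even and let $N=L^{30}$. Then
\[
\psaw{N}(\omega\text{ is straight})\leq e^{-L^{18}}.
\]
\end{theorem}

The reason is that a walk heading north-east can be made to alternate between north-east and north-west, by reflecting parts of it. Progress to the north provides many places at which to turn without creating an intersection. Progress to the east makes the turns visible afterwards. Each straight walk thus produces many self-avoiding walks, and few straight walks produce the same one. The details are in Section~\ref{sec:b}.

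In Section~\ref{sec:a} we deduce Theorem~\ref{thm:main}. Since $L^{18}$ is much larger than the Hammersley--Welsh error $\sqrt N=L^{15}$, few of the $N$-step blocks of a long walk are straight. On the other blocks the velocity fluctuates. By convexity, the mean square velocity measured at scale $N$ is therefore smaller, by a constant factor, than that measured at scale $L$. After $O(\log(1/v))$ changes of scale, the speed is less than $v$.

\section{Preliminaries}

\subsection{Notation and the Hammersley--Welsh bound}

We write $[a;b]$ for the set of integers from $a$ to $b$, and call $b-a$ its length. Let $c_n=|\SAW_n|$ and $\mu_c=\lim_n c_n^{1/n}$. The proof of Theorem~\ref{thm:main} takes only the following from the literature. The lower bound comes from submultiplicativity, and the upper bound is due to Hammersley and Welsh \cite{HW}; see also \cite[Sections 1.2 and 3.1]{MS}.

\begin{proposition}\label{prop:HW}
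There is $C_{HW}=C_{HW}(d)>0$ such that $\mu_c^n\leq c_n\leq e^{C_{HW}\sqrt n}\mu_c^n$ for all $n\geq0$.
\end{proposition}

For $u\in\R^d$, let $\bar u=(u_1,u_2)$ be its projection to the first two coordinates. The \emph{energy at scale $L$} of an $n$-step walk $\gamma$ from the origin is
\[
E_L(\gamma):=\frac Ln\sum_{a=1}^{\lfloor n/L\rfloor}\norm{\frac{\bar\gamma_{aL}-\bar\gamma_{(a-1)L}}{L}}^2\in[0,1].
\]
By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:CS}
\max_{0\leq k\leq n}\norm{\bar\gamma_k}\leq n\sqrt{E_L(\gamma)}+L.
\end{equation}

\subsection{Frames and straight walks}\label{sec:straight}

A \emph{frame} is one of the eight pairs of linear forms
\[
x(u)=u_1\cos\alpha+u_2\sin\alpha,\qquad y(u)=-u_1\sin\alpha+u_2\cos\alpha,\qquad \alpha\in\tfrac\pi4\Z,
\]
regarded as functions on $\R^2$ or on $\R^d$. Frames have two useful properties.
\begin{enumerate}
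\item[(F1)] In the coordinates $(x,y,u_3,\dots,u_d)$, changing the sign of $x$, or of $y$, is a symmetry of the lattice $\Z^d$. Indeed, these maps send $(u_1,u_2)$ to $\pm(u_1,-u_2)$ or to $\pm(u_2,u_1)$.
\item[(F2)] For every $w\in\R^2$ there is a frame with $x(w),y(w)\geq\norm w/3$. Indeed, if $w\neq0$ then its polar angle lies in $[\pi/8,3\pi/8]$ in some frame, and $\sin(\pi/8)>1/3$.
\end{enumerate}

Let $L\geq2000$ be even, and set
\[
\ell:=L^2,\qquad N:=L^{30}.
\]
Divide $[0;N-1]$ into $N/(2\ell)$ \emph{cells}, each made of $2\ell$ consecutive integers. Given $\omega\in\SAW_N$ and a frame, a \emph{setback} is an interval $[s;t]\subset[0;N]$ of length at least $\ell$ such that
\[
x(\omega_t)\leq x(\omega_s)\quad\text{or}\quad y(\omega_t)\leq y(\omega_s).
\]
A cell is \emph{regular} if it meets no setback. The walk $\omega$ is \emph{straight} if there is a frame in which at least half of the cells are regular.

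\section{Connections to earlier arguments}

The proofs in \cite{DCH} and \cite{APPP} share one plan. An iterated unfolding, with three cases at each stage, turns ballistic walks into bridges with many renewal points. Separately, Kesten's measure on irreducible bridges \cite{Kes} is shown to have infinite mean length, by constructing diamond points and rotating the walk between two of them. We use neither of these two results. We unfold only once, and only where the walk is to be turned, and the iteration over scales is a linear recursion for the energy.

Several of our tools are nevertheless borrowed. Zigzags and their unfolding are from \cite{DCH} and have their origin in \cite{HW}. Our turning operation is a variant of the stickbreak of \cite{DCH}, with reflections in place of rotations and regular cells in place of diamond points. The idea of recording one of two turning points, and reading the other off the new walk, appears in \cite[Section 5.2]{APPP}. Passing from a rare type of block to an exponential bound by submultiplicativity is familiar from the proof of Kesten's pattern theorem \cite{Kes}. Finally, the principle that a path of positive speed is nearly straight at some scale is known in metric geometry as coarse differentiation \cite{EFW}. For random curves, Aizenman and Burchard \cite{AB} used the sparsity of straight runs in a similar way to bound the dimension from below.

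\section{Explicit bound on the displacement}\label{sec:a}

Here we prove Theorem~\ref{thm:main} and its corollaries, taking Theorem~\ref{thm:straight} for granted until Section~\ref{sec:b}.

\subsection{Loss of energy between two scales}

We begin with a deterministic statement.

\begin{lemma}\label{lem:energy}
Let $L\geq2000$ be even and $N=L^{30}$. If $\omega\in\SAW_N$ is not straight, then
\[
E_N(\omega)\leq\frac{224}{225}E_L(\omega)+\frac1L.
\]
\end{lemma}

\begin{proof}
Let $w=\bar\omega_N/N$, so that $E_N(\omega)=\norm w^2$. We may assume that $\norm w^2>1/L$, and hence that $\norm w\geq24/L$. We work in a frame given by (F2) for $w$.

For $(a-1)L<k\leq aL$, put $V_k=(\bar\omega_{aL}-\bar\omega_{(a-1)L})/L$. The vectors $V_1,\dots,V_N$ have mean $w$ and mean square norm $E_L(\omega)$, so
\begin{equation}\label{eq:variance}
E_L(\omega)-E_N(\omega)=\frac1N\sum_{k=1}^N\norm{V_k-w}^2.
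\end{equation}
The difference $\bar\omega_k-(V_1+\dots+V_k)$ vanishes when $L$ divides $k$, and it moves by at most $2$ at each step. Its norm is therefore never more than $L$.

Let $[s;t]$ be a setback, and let $W$ be the mean of $V_{s+1},\dots,V_t$. By the last remark, $W$ is within distance $2L/\ell=2/L\leq\norm w/12$ of $(\bar\omega_t-\bar\omega_s)/(t-s)$. So one of $x(W)$ and $y(W)$ is at most $\norm w/12$, whereas $x(w),y(w)\geq\norm w/3$. It follows that $\norm{W-w}\geq\norm w/4$, and by convexity
\begin{equation}\label{eq:setback}
\sum_{k=s+1}^t\norm{V_k-w}^2\geq(t-s)\frac{\norm w^2}{16}.
\end{equation}

Now select setbacks as in Vitali's covering lemma: for as long as possible, take a longest setback disjoint from those already taken. Every setback meets a selected one that is at least as long. Hence every irregular cell is contained in $[s-h-2\ell+1;\,t+h+2\ell-1]$ for some selected setback $[s;t]$, where $h=t-s\geq\ell$. This enlarged interval has at most $3h+4\ell\leq7h$ elements. Since $\omega$ is not straight, the irregular cells have more than $N/2$ elements in all, so the selected setbacks have total length at least $N/14$.

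Summing \eqref{eq:setback} over the selected setbacks and using \eqref{eq:variance}, we find $E_L(\omega)-E_N(\omega)\geq E_N(\omega)/224$, which gives the claim.
\end{proof}

Let $L_0$ be the smallest even integer with $L_0\geq\max\{2000,d,C_{HW}\}$.

\begin{proposition}\label{prop:step}
Let $L\geq L_0$ be even and $n\geq N=L^{30}$. Then
\[
\psaw{n}\Big(E_N(\gamma)>\frac{224}{225}E_L(\gamma)+\frac2L\Big)\leq e^{-n/N}.
\]
\end{proposition}

\begin{proof}
Let $m=\lfloor n/N\rfloor\geq1$. Cut $\gamma$ into $m$ blocks of $N$ steps, followed by a shorter remainder, and let $\omega^1,\dots,\omega^m\in\SAW_N$ be the blocks translated to the origin. Then
\[
E_N(\gamma)=\frac Nn\sum_{a=1}^mE_N(\omega^a),\qquad E_L(\gamma)\geq\frac Nn\sum_{a=1}^mE_L(\omega^a).
\]
Suppose that at most $m/L$ blocks are straight. Using $E_N\leq1$ for those blocks and Lemma~\ref{lem:energy} for the others, we get $E_N(\gamma)\leq\frac{224}{225}E_L(\gamma)+\frac2L$.

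It remains to count the walks with more than $m/L$ straight blocks. There are at most $2^m$ choices for the positions of the straight blocks, and a walk is determined by its blocks and its remainder. By Theorem~\ref{thm:straight} and Proposition~\ref{prop:HW}, these walks have probability at most
\[
2^m\big(e^{-L^{18}}\big)^{m/L}\,\frac{c_N^m\,c_{n-mN}}{c_n}\leq\exp\Big(m\big(1-L^{17}+2C_{HW}L^{15}\big)\Big)\leq e^{-2m}\leq e^{-n/N},
\]
where the middle inequality holds because $L^2\geq2C_{HW}+3$.
\end{proof}

\subsection{Deducing Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:straight}]
The event in \eqref{eq:main} is empty if $v>1$, so let $v\leq1$. Put $\lambda=299/300$ and $L_{j+1}=L_j^{30}$ for $j\geq0$, and note that $L_j\geq2^jL_0$. Let $J$ be the least integer with $2\lambda^{J/2}<v/\sqrt d$. Then $1\leq J\leq1+600\log(2\sqrt d/v)$. Since $600\log30<2100$,
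\[
L_J^2=\exp\big(2\cdot30^J\log L_0\big)\leq\exp\big(Cv^{-2100}\big)=T(v),\qquad\text{where } C:=60(2\sqrt d)^{2100}\log L_0.
\]

Let $n\geq T(v)$. By Proposition~\ref{prop:step}, outside an event of probability at most $Je^{-n/L_J}$ we have
\[
E_{L_{j+1}}(\gamma)\leq\frac{224}{225}E_{L_j}(\gamma)+\frac2{L_j}\leq\frac{224}{225}E_{L_j}(\gamma)+\frac{\lambda^j}{900}\qquad\text{for all }j\in[0;J-1].
\]
As $E_{L_0}(\gamma)\leq1$ and $\frac{224}{225}+\frac1{900}=\lambda$, induction gives $E_{L_J}(\gamma)\leq\lambda^J$. Also $L_J\leq n/L_J\leq\lambda^{J/2}n$. Outside the same event, \eqref{eq:CS} therefore yields
\[
\max_{0\leq k\leq n}\norm{\bar\gamma_k}\leq2\lambda^{J/2}n<\frac{vn}{\sqrt d}.
\]

If $\norm{\gamma_k}\geq vn$, then some coordinate of $\gamma_k$ has absolute value at least $vn/\sqrt d$. Since $\psaw{n}$ is invariant under permuting coordinates,
\[
\psaw{n}\Big(\max_{0\leq k\leq n}\norm{\gamma_k}\geq vn\Big)\leq dJe^{-n/L_J}\leq e^{-n/L_J^2}\leq e^{-n/T(v)}.
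\]
For the second inequality, note that $n/L_J-n/L_J^2\geq L_J-1\geq\log L_J\geq\log(dJ)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disp}]
Apply Theorem~\ref{thm:main} with $v=(3C/\log n)^{1/2100}$, for which $T(v)=n^{1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bridges}]
Recall that $\gamma\in\SAW_k$ is a \emph{bridge} of \emph{span} $h$ if its second coordinate lies in $[1;h]$ at all positive times and equals $h$ at time $k$. Give such a bridge the weight $\mu_c^{-k}$. It is a standard consequence of supermultiplicativity that, for each $h\geq1$, the bridges of span $h$ and arbitrary length have total weight at most $1$; see \cite[Section 2.1]{Hut}.

Let $f(k)=C'k/(\log k)^{1/2100}$, which is increasing for $k\geq2$. By Corollary~\ref{cor:disp} and Proposition~\ref{prop:HW}, the bridges of length $k\geq2$ and span at least $f(k)$ have total weight at most $\exp(C_{HW}\sqrt k-k^{2/3})$, which is summable in $k$. All other bridges with length in $[2;n]$ have span less than $f(n)$. Hence $\sum_{k=1}^nb_k\mu_c^{-k}\leq f(n)+O(1)$.
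\end{proof}

\section{Proof of Theorem \ref{thm:straight}}\label{sec:b}

Fix a frame. For $\omega\in\SAW_N$, write $x_s=x(\omega_s)$ and $y_s=y(\omega_s)$. A time $t$ in a regular cell is not an endpoint of any setback, so it satisfies
\begin{equation}\label{eq:regular}
x_s<x_t\text{ and }y_s<y_t\ \text{ for }s\leq t-\ell,\qquad x_s>x_t\text{ and }y_s>y_t\ \text{ for }s\geq t+\ell.
\end{equation}

\subsection{Zigzags in regular cells}

Following \cite{DCH}, a \emph{zigzag} is a pair of times $i\leq j$ such that $i$ is the last time at which $y_s$ attains its maximum over $[0;j]$, and $j$ is the last time at which it attains its minimum over $[i;N]$. The case $i=j$ is allowed. A zigzag satisfies
\begin{equation}\label{eq:zigzag}
y_s\leq y_i\ \text{ for }s\leq i,\qquad y_j\leq y_s<y_i\ \text{ for }i<s\leq j,\qquad y_s>y_j\ \text{ for }s>j.
\end{equation}

\begin{lemma}\label{lem:zigzag}
Every regular cell contains both times of some zigzag.
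\end{lemma}

\begin{proof}
Write the cell as $[t-\ell;t+\ell-1]$, and let $\tau\leq t$ be the first time with $y_\tau\geq y_t$. Let $j$ be the last time at which $y_s$ attains its minimum over $[\tau;N]$, and let $i$ be the last time at which it attains its maximum over $[0;j]$. Then $y_i\geq y_\tau\geq y_t$, so $\tau\leq i\leq j$, and $(i,j)$ is a zigzag. Since $y_i\geq y_t\geq y_j$, it follows from \eqref{eq:regular} that $t-\ell<i\leq j<t+\ell$.
\end{proof}

\subsection{A reflection argument}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
Let $\mathcal A$ be the set of walks in $\SAW_N$ that have at least $N/(4\ell)$ regular cells in the fixed frame. Put $K:=N/\ell^6=L^{18}$. Let $\mathcal P$ be the set of pairs $(\omega,S)$ in which $\omega\in\mathcal A$ and $S$ is a set of $2K$ regular cells of $\omega$. The inequality $\binom ab\geq(a/b)^b$, valid for $a\geq b\geq1$, gives
\begin{equation}\label{eq:lower}
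|\mathcal P|\geq|\mathcal A|\Big(\frac{N}{8\ell K}\Big)^{2K}=|\mathcal A|\Big(\frac{\ell^{10}}{64}\Big)^K.
\end{equation}

We define a map $(\omega,S)\mapsto\omega'$ on $\mathcal P$. In each cell of $S$, take the zigzag constructed in Lemma~\ref{lem:zigzag}. This produces \emph{cut times}
\[
i_1\leq j_1<i_2\leq j_2<\dots<i_{2K}\leq j_{2K}.
\]
The walk $\omega'$ starts at the origin, and its $s$th step is obtained from $\omega_s-\omega_{s-1}$ by applying both of the following rules:
\begin{itemize}
\item change the sign of the $y$-component if $i_r<s\leq j_r$ for some $r$;
\item change the sign of the $x$-component if $i_r<s\leq i_{r+1}$ for some odd $r$.
\end{itemize}
By (F1), $\omega'$ is an $N$-step nearest-neighbour walk. Write $x'_s=x(\omega'_s)$ and $y'_s=y(\omega'_s)$.

\smallskip
\emph{The walk $\omega'$ is self-avoiding.} The cut times divide $\omega'$ into pieces, some of which may have no steps. Each piece is congruent to the corresponding piece of $\omega$, so it is self-avoiding. By \eqref{eq:zigzag} and the first rule, on every piece except the last, $y'$ never exceeds its final value. Likewise, on every piece except the first, $y'$ is strictly above its initial value at all later times. Consequently
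\[
y'_s\leq y'_c<y'_t\qquad\text{whenever $c$ is a cut time and }s\leq c<t.
\]
Any two times $s<t$ either are separated by a cut time in this way or belong to a common piece. In both cases $\omega'_s\neq\omega'_t$.

\smallskip
\emph{Each $\omega'$ has few preimages.} The walk $\omega'$ and the cut times determine $(\omega,S)$: repeating the sign changes restores $\omega$, and $S$ consists of the cells containing the $i_r$. So we fix $\omega'$ and count the possible cut times.

There are at most $\binom NK\leq(e\ell^6)^K$ choices for $i_2,i_4,\dots,i_{2K}$. Fix these, and set $i_0=0$. For odd $r$, the second rule gives
\[
x'_s-x'_{i_r}=
\begin{cases}
x_s-x_{i_r}&\text{for }s\in[i_{r-1};i_r],\\
x_{i_r}-x_s&\text{for }s\in[i_r;i_{r+1}].
\end{cases}
\]
Since $i_r$ lies in a regular cell, \eqref{eq:regular} shows that this quantity is negative when $|s-i_r|\geq\ell$. Thus $i_r$ is at distance less than $\ell$ from the first time at which $x'$ attains its maximum over $[i_{r-1};i_{r+1}]$. That time is already determined, so each of the $K$ times $i_r$ with $r$ odd has at most $2\ell$ possible values. Finally, each of the $2K$ times $j_r$ lies in the same cell as $i_r$, and so has at most $2\ell$ possible values. Summing over $\omega'\in\SAW_N$, we obtain
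\begin{equation}\label{eq:upper}
|\mathcal P|\leq c_N\,(e\ell^6)^K(2\ell)^{3K}=c_N\,(8e\ell^9)^K.
\end{equation}

\smallskip
Together, \eqref{eq:lower} and \eqref{eq:upper} give $|\mathcal A|/c_N\leq(512e/\ell)^K$. There are eight frames and $\ell\geq2000^2$, so
\[
\psaw{N}(\omega\text{ is straight})\leq8\Big(\frac{512e}{\ell}\Big)^K\leq e^{-K}=e^{-L^{18}}.\qedhere
\]
\end{proof}

\end{document}
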